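\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Filling Gaps in Multiplicative Sidon Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11B05, 05D40}
\keywords{multiplicative Sidon set, gaps, deletion method}

\begin{abstract}
Let $g(n)$ measure how small the largest gap of a multiplicative Sidon set in
$\{1,2,\dots,n\}$ can be. In response to a question of S\'ark\"ozy, van Doorn,
Monticone and Tang proved that $g(n)\le\lfloor\sqrt n\rfloor$ and that
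$g(n)\ll_\varepsilon n^{\rho+\varepsilon}$, where
$\rho=\frac{13-\sqrt{69}}{10}\approx0.469$. We shorten the proof of the first
bound, and give a short, self-contained proof of the second in the stronger
form $g(n)\ll(n\log n)^{2/5}$. The argument consists of one expectation and a
greedy repair. It needs no results on primes in short intervals, and it also
avoids the Lov\'asz local lemma and the divisor bound, which underlie the later
and sharper estimates of van Doorn and Tang.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ of positive integers is a \emph{multiplicative Sidon set} if no
integer has two different representations $aa'$ with $a\le a'$ in $A$. The
primes are the basic example, and Erd\H{o}s~\cite{Erdos1938,Erdos1968} showed
that the largest such subset of $[n]:=\{1,2,\dots,n\}$ has $(1+o(1))\pi(n)$
elements. S\'ark\"ozy~\cite[Problem~34]{Sarkozy2001} raised the question of how
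evenly these sets can be spread out.

\begin{problem}[S\'ark\"ozy~\cite{Sarkozy2001}]
Estimate the least possible size of the largest gap in a multiplicative Sidon
subset of $[n]$. In particular, can all gaps be at most $\sqrt n$?
\end{problem}

We use the notation of van Doorn, Monticone and Tang~\cite{DMT2026}.

\begin{definition}
For $n\in\N$, let $g(n)$ be the infimum of those $L\ge0$ such that some
multiplicative Sidon subset of $[n]$ meets all real intervals
$[x,x+L]\subseteq[1,n]$.
\end{definition}

Two upper bounds are proved in~\cite{DMT2026}. The first settles the question
about $\sqrt n$.

\begin{theorem}[{\cite[Theorem~1.3]{DMT2026}}]\label{thm:sqrt}
The inequality $g(n)\le\lfloor\sqrt n\rfloor$ holds for every $n\in\N$.
\end{theorem}

The second, \cite[Theorem~1.4]{DMT2026}, saves a power of $n$. It states that
for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with
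\begin{equation}\label{eq:rho}
g(n)\le C_\varepsilon\,n^{\rho+\varepsilon}\quad(n\in\N),
\qquad\text{where }\rho:=\frac{13-\sqrt{69}}{10}=0.469\ldots.
\end{equation}
Its proof combines a weighted form of Hall's theorem with estimates of Baker,
Harman and Pintz~\cite{BHP2001} and of Laishram and Murty~\cite{LM2012} for
primes in short intervals.

The simplest earlier proof of~\eqref{eq:rho} that we know is due to van Doorn
and Tang~\cite[Lemma~2.3 and Corollary~2.4]{DT2026}. They cut $[n]$ into
blocks, pick a random integer from each, and apply the asymmetric Lov\'asz
local lemma, using the divisor bound to control three types of bad events at
each block. This gives $g(n)\ll_\varepsilon n^{1/3+\varepsilon}$. By adding
results of Gafni and Tao~\cite{GT2025}, they lower the exponent to
$10/33+\varepsilon$.

We do not improve on those two exponents. Our aim is to show
that~\eqref{eq:rho} follows, with room to spare, without any of these tools.

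\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
g(n)\le 9\,(n\log n)^{2/5}.
\]
In particular, \eqref{eq:rho} holds, with a constant independent of
$\varepsilon$.
\end{theorem}

The idea is to let the random choice fail and then repair it. With blocks of
length $2h$, the expected number of repeated products is $O(n^2\log n/h^4)$. We
remove each one by exchanging one of its elements for a multiple of an unused
prime $p\le2h$, and such a multiple exists in every block. About $h/\log h$
primes can be reserved for this purpose, which is enough once $h$ has order
$(n\log n)^{2/5}$. Thus only the total number of repeated products matters, and
their dependencies never have to be examined.

The random choice of one integer per block is taken from~\cite{DT2026}.
Protecting an element by a prime that divides no other element appears
in~\cite[Lemma~3.1]{DMT2026} and in the proof of~\cite[Theorem~3.2]{DT2026},
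where the random elements are also made to avoid a set of primes. The deletion
method is standard~\cite[Chapter~3]{AS2016}, and reserving primes to deal with
leftovers one at a time is familiar from the Erd\H{o}s--Rankin construction of
large prime gaps (see~\cite{FGKT2016}). What appears to be new is the use of
small reserved primes to refill the gaps that deletion creates.

\section{The square-root bound}\label{sec:sqrt}

Call a quadruple $(a,b,c,d)$ of positive integers a \emph{collision} if
\[
ad=bc\qquad\text{and}\qquad a<b\le c<d.
\]
A set is a multiplicative Sidon set exactly when it contains no collision.
Writing $a/b=c/d$ in lowest terms as $u/v$, we obtain the classical
parametrization
\begin{equation}\label{eq:param}
(a,b,c,d)=(ur,\,vr,\,us,\,vs),\qquad
1\le u<v,\quad 1\le r<s,\quad\gcd(u,v)=1.
\end{equation}
This gives a quick verification of the construction used in~\cite{DMT2026}.

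\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $q:=\lfloor\sqrt n\rfloor$. The set of integers in $[n]$ congruent to $1$
modulo $q$ meets every interval $[x,x+q]\subseteq[1,n]$. Suppose that it
contains a collision. Then $q$ divides both $b-a=r(v-u)$ and $c-a=u(s-r)$, and
is coprime to $a=ur$. So $q$ divides $v-u$ and $s-r$, whence
$d=vs\ge(q+1)^2>n$, a contradiction.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We need three standard facts, which we prove for completeness.

\subsection{An extension criterion}

The first fact justifies the repair step.

\begin{lemma}\label{lem:extend}
If $A$ is a multiplicative Sidon set and $x\in\N$ has a prime factor $p$
dividing no element of $A$, then $A\cup\{x\}$ is a multiplicative Sidon set.
\end{lemma}

\begin{proof}
A collision in $A\cup\{x\}$ would have $x$ on exactly one side of $ad=bc$. Then
$p$ would divide that side and not the other.
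\end{proof}

\subsection{A supply of primes}

The only information we use about the distribution of primes is a weak form of
Chebyshev's lower bound.

\begin{lemma}\label{lem:primes}
For every $h\in\N$ we have $\pi(2h)\ge h\log2/\log(2h)$.
\end{lemma}

\begin{proof}
The exponent of a prime $p$ in $\binom{2h}{h}$ is
$\sum_{j\ge1}(\lfloor2h/p^j\rfloor-2\lfloor h/p^j\rfloor)$. Each term is at
most $1$, and vanishes if $p^j>2h$. So every prime power dividing
$\binom{2h}{h}$ is at most $2h$, and $2^h\le\binom{2h}{h}\le(2h)^{\pi(2h)}$.
\end{proof}

\subsection{Counting collisions}

The last fact is read off from~\eqref{eq:param}.

\begin{lemma}\label{lem:count}
There are at most $n^2\log n$ collisions in $[n]$, and at most $n\log n$ of
them have $b=c$.
\end{lemma}

\begin{proof}
Fix $v$ in~\eqref{eq:param}. Since $u<v$ and $r,s\le n/v$, there are at most
$v(n/v)^2=n^2/v$ collisions with this $v$. If $b=c$, then $vr=us$, so $s$ is a
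multiple of $v$, and $u$ and $s$ determine $r$. This leaves at most
$v\cdot n/v^2=n/v$ collisions. Both claims now follow from
$\sum_{v=2}^n1/v\le\log n$.
\end{proof}

\section{Proof of the two-fifths bound}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
h:=\bigl\lceil2(n\log n)^{2/5}\bigr\rceil,\qquad
k:=\Bigl\lceil\frac{h}{8\log n}\Bigr\rceil.
\]
For large $n$ we have $2h\le n<k^3$, and Lemma~\ref{lem:primes} gives
$\pi(2h)\ge5k$, because $\log2>5/8$. We may therefore fix a set $P$ of $k$
primes in $(4k,2h]$. Consider the blocks
\[
B_i:=\bigl(2(i-1)h,\,2ih\bigr]\cap\N\qquad\bigl(1\le i\le n/(2h)\bigr).
\]
We will find a multiplicative Sidon set with one element in each block.

In any block, a prime $p\in P$ has at most $2h/p+1\le4h/p<h/k$ multiples. So at
least $h$ of the $2h$ integers in the block have no prime factor in $P$. Choose
one of these uniformly at random, independently for each block. Any $j$ given
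distinct integers are all chosen with probability at most $h^{-j}$. By
Lemma~\ref{lem:count} and the inequality $h^5\ge32(n\log n)^2$, the expected
number of collisions in the chosen set is at most
\[
\frac{n^2\log n}{h^4}+\frac{n\log n}{h^3}
\le\frac{2n^2\log n}{h^4}\le\frac{h}{16\log n}\le\frac k2.
\]
Fix an outcome with at most $k/2$ collisions, and delete one element of each.
What remains is a multiplicative Sidon set that misses at most $k/2$ blocks and
has no element divisible by a prime in $P$.

Now fill the empty blocks one at a time. Before any given step, fewer than
$k/2$ integers have been added. Each of them has at most two prime factors in
$P$, since $n<k^3$. Hence some $p\in P$ divides no element of the current set.
As $p\le2h$, the next empty block contains a multiple of $p$, which we add. By
Lemma~\ref{lem:extend}, we still have a multiplicative Sidon set.

The final set meets every block, and every interval $[x,x+4h]\subseteq[1,n]$
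contains a block. Thus $g(n)\le4h\le9(n\log n)^{2/5}$ for all large $n$. Since
$2/5<\rho$, and Theorem~\ref{thm:sqrt} bounds $g(n)$ for the finitely many
other $n$, there is an absolute constant $C$ such that $g(n)\le Cn^\rho$ for
every $n\in\N$. This proves~\eqref{eq:rho}.
\end{proof}

\end{document}
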